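\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\CAL}{\mathcal C_{AL}}
\newcommand{\pre}{\preccurlyeq}
\DeclareMathOperator{\rev}{rev}

\title{Greatest common divisors and additional length complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Calvez and Wiest that the additional
length complex of a Garside group is hyperbolic, with normal form paths
uniformly close to geodesics. The normal form path between two cosets of
$\langle\Delta\rangle$ consists of the greatest common divisors of their
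elements, and it follows in a few lines that these paths form $1$-thin
triangles. The constants $60$ and $39$ improve to $25$ and $15$. We also
shorten the proofs that, for braid groups, the complex has infinite diameter
and reducible braids act elliptically.
\end{abstract}

\section{Motivation}

Take a Garside group $G$ with Garside element $\Delta$, and two cosets $u,v$
of $\langle\Delta\rangle$. Choose $g\in u$ and $h\in v$, and look at the coset
of their greatest common divisor $g\wedge h$. The result depends on the
choices. As they vary, it runs through exactly the vertices of the normal form
path from $u$ to~$v$.

These cosets are the vertices of the \emph{additional length complex}
$\CAL(G)$, which Calvez and Wiest \cite{CW} introduced as an analogue of the
curve complex. They proved that $\CAL(G)$ is $60$-hyperbolic, and that normal
form paths lie within Hausdorff distance $39$ of geodesics. The heart of their
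proof is that triangles of such paths are $2$-thin. They fix one
representative of each coset, and compute normal forms of fractions to show
that each path is symmetric and passes through the gcd of the representatives
of its ends. They then find fellow-travelling segments at each corner of a
triangle, and use right normal forms to show that the segments from different
corners overlap. Later work relies on this argument
\cite{CW2,AC,Calvez}, and we know of no other.

Our purpose is to show that these computations disappear if the
representatives are allowed to vary. Every vertex on a side of a triangle is
then a gcd, and the identity
$$\inf(g\wedge h)=\min(\inf g,\inf h)$$
tells us which of the other two sides passes next to it. So the triangles are
$1$-thin, like the unicorn triangles of Hensel, Przytycki and Webb
\cite{HPW}. From there a standard halving argument gives hyperbolicity; we
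include it, so no hyperbolicity criterion is quoted. We obtain the whole
theorem of \cite{CW}, with better constants.

\begin{maintheorem}
{\rm (A)} The complex $\CAL(G)$ of every Garside group $G$ is $25$-hyperbolic.
Each normal form path is within Hausdorff distance $15$ of every geodesic with
the same endpoints.

{\rm (B)} Give $B_n$, $n\geqslant3$, its classical Garside structure. Then some
pseudo-Anosov braid acts loxodromically on $\CAL(B_n)$, which therefore has
infinite diameter. Periodic braids act elliptically, and for $n\geqslant4$ so
do reducible braids.
\end{maintheorem}

The restrictions on $n$ are those under which (B) is proved in
\cite[Theorem 3.5, Lemma 3.3]{CW}, and they are necessary
(Remark~\ref{R:small}). For (B) we keep the strategy of \cite{CW} and shorten
its execution. Results from that paper are mentioned for credit and
comparison only; none is used in our proofs.

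Section~\ref{S:main} contains the definitions and the proof of (A).
Section~\ref{S:braids} deals with (B).

\section{The main result}\label{S:main}

The essential step in this section is Lemma~\ref{L:thin}. We begin with the
few facts about Garside groups which it requires.

\subsection{Garside groups and absorbable elements}

Let $(G,P,\Delta)$ be a Garside group and put $\tau(g)=\Delta^{-1}g\Delta$. The
following is standard; see \cite[Section 1.1]{BGG}. The prefix order, defined
by $g\pre h$ if $g^{-1}h\in P$, is a lattice order on $G$, with meet $\wedge$.
It is invariant under left multiplication by $G$ and under right multiplication
by powers of $\Delta$. The integer-valued functions
$$\inf g=\max\{i:\Delta^i\pre g\},\qquad \sup g=\min\{i:g\pre\Delta^i\}$$
are order-preserving and $\tau$-invariant, and increase by $1$ when $g$ is
multiplied by~$\Delta$. We have $\inf(g^{-1})=-\sup g$ and, by the definition
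of a meet,
\begin{equation}\label{E:inf}
\inf(g\wedge h)=\min(\inf g,\inf h).
\end{equation}

An element $s$ is \emph{simple} if $1\pre s\pre\Delta$. A pair $(s,t)$ of
simple elements is \emph{left-weighted} if $s^{-1}\Delta\wedge t=1$. Every $z$
with $\inf z=0$ is in a unique way a product $z_1\cdots z_r$ of simple elements
other than $1,\Delta$ in which consecutive pairs are left-weighted. This is its
\emph{left normal form}. It satisfies $r=\sup z$ and
$z_1\cdots z_i=\Delta^i\wedge z$ for $0\leqslant i\leqslant r$.

\begin{definition}[\cite{CW}]
Let $y\in G$ have infimum $0$ or supremum $0$. An element $g$ \emph{absorbs}
$y$ if $\inf(gy)=\inf g$ and $\sup(gy)=\sup g$. If such a $g$ exists, $y$ is
\emph{absorbable}.
\end{definition}

If $g$ absorbs $y$, then $gy$ absorbs $y^{-1}$ and $\tau^{\pm1}(g)$ absorbs
$\tau^{\pm1}(y)$. We shall use the definition in the following form.

\begin{lemma}\label{L:absorb}
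If $g\pre h$ have the same infimum and the same supremum, then $g^{-1}h$ is
absorbable.
\end{lemma}

\begin{proof}
We only have to check that the positive element $g^{-1}h$ has infimum $0$.
Otherwise $g\Delta\pre h$, and so $\inf h>\inf g$.
\end{proof}

\subsection{Hyperbolicity of the complex}

Write $[g]$ for the coset $g\langle\Delta\rangle$, and $\underline v$ for the
unique element of infimum $0$ in a coset~$v$.

\begin{definition}[\cite{CW}]
The \emph{additional length complex} $\CAL=\CAL(G)$ is the graph with vertex
set $G/\langle\Delta\rangle$ in which distinct vertices $u,v$ are adjacent if
$\underline uy\in v$ for some simple or absorbable $y$. Edges have length $1$,
and $d$ denotes the distance.

Given vertices $u,v$, let $a=\underline u$, choose $b\in v$ with
$\inf(a^{-1}b)=0$, and let $z_1\cdots z_r$ be the left normal form of
$a^{-1}b$. The \emph{preferred path} $A(u,v)$ is
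$$u=[a],\ [az_1],\ \ldots,\ [az_1\cdots z_r]=v.$$
\end{definition}

Since $\tau$ preserves simple elements, absorbable elements and normal forms,
any element of $u$ may replace $\underline u$ in this definition. Hence left
multiplication by $G$ preserves edges and preferred paths. Also, subpaths of
preferred paths are preferred, because consecutive factors of a normal form
make up a normal form.

\begin{lemma}\label{L:meets}
The vertex set of $A(u,v)$ is $\{[g\wedge h]: g\in u,\ h\in v\}$. In
particular, it is symmetric in $u$ and $v$.
\end{lemma}

\begin{proof}
With $a,b$ as above, the $i$th vertex of $A(u,v)$ is
$[a(\Delta^i\wedge a^{-1}b)]=[a\Delta^i\wedge b]$. The same expression gives
$u$ for $i<0$ and $v$ for $i>r$. Finally,
$[a\Delta^i\wedge b\Delta^j]=[a\Delta^{i-j}\wedge b]$.
\end{proof}

We call a graph \emph{$\delta$-hyperbolic} if each side of every geodesic
triangle lies within distance $\delta$ of the union of the other two. By
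connectedness, each triangle then also has a point within $\delta$ of all three
sides. We can now state part (A).

\begin{theorem}\label{T:main}
The graph $\CAL$ is $25$-hyperbolic. For all vertices $u,v$, the path $A(u,v)$
is within Hausdorff distance $15$ of every geodesic from $u$ to $v$.
\end{theorem}

The proof rests on two properties of preferred paths.

\begin{lemma}\label{L:thin}
For all vertices $u,v,w$, each vertex of $A(u,v)$ is within distance $1$ of a
vertex of $A(u,w)$ or of $A(w,v)$.
\end{lemma}

\begin{proof}
Translate so that $w=[1]$. The given vertex is $[g\wedge h]$ for some $g\in u$
and $h\in v$, and by symmetry we may assume $\inf g\leqslant\inf h$. Put
$r=\sup(g\wedge h)$, so that
$$g\wedge h\ \pre\ g\wedge\Delta^r .$$
These two elements lie between $g\wedge h$ and $\Delta^r$, so both have
supremum $r$. They also lie between $g\wedge h$ and $g$, so by \eqref{E:inf}
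both have infimum $\inf g$. By Lemma~\ref{L:absorb} their cosets are equal or
adjacent, and by Lemma~\ref{L:meets} the coset $[g\wedge\Delta^r]$ lies on
$A(u,w)$.
\end{proof}

\begin{lemma}\label{L:edge}
If $u$ and $v$ are adjacent, any two vertices of $A(u,v)$ are within
distance~$1$.
\end{lemma}

\begin{proof}
If the edge comes from a simple element, $A(u,v)$ is that edge. Otherwise,
after translating and possibly exchanging $u$ and $v$, we have $u=[g]$ and
$v=[gy]$, where $\inf y=0$ and $g$ absorbs $y$. The vertices of $A(u,v)$ are
represented by a chain $g\pre gy_1\pre gy_1y_2\pre\cdots\pre gy$. Infimum and
supremum agree at its two ends, so they are constant along it, and
Lemma~\ref{L:absorb} applies.
\end{proof}

No more Garside theory is needed. Steps 1 and 2 below are the argument of
\cite[Proposition 4.2]{HPW}, which in turn follows Hamenst\"adt \cite{Ham}.

\begin{proof}[Proof of Theorem~\ref{T:main}]
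\emph{Step 1.} Let $v_0,\ldots,v_l$ be vertices, with $1\leqslant l\leqslant2^k$.
By halving the sequence and using Lemma~\ref{L:thin} at most $k$ times, we see
that each vertex of $A(v_0,v_l)$ is within $k$ of a vertex of some
$A(v_i,v_{i+1})$. If the $v_i$ form an edge path, it is therefore within $k+1$
of some $v_i$, by Lemma~\ref{L:edge}.

\emph{Step 2.} Let $\gamma$ be a geodesic from $u$ to $v$, and let $c$ be a
vertex of $A(u,v)$ at maximal distance $D$ from $\gamma$. We claim that
$D\leqslant7$, and may assume $D\geqslant1$. Walk from $c$ along $A(u,v)$ in
each direction, stopping on reaching distance $2D$ from $c$ or the end of the
path. Call the stopping points $u'$ and $v'$, and join each of them to $\gamma$
by a shortest path. Each of these two paths has length at most $D$, and either
starts at distance $2D$ from $c$ or is a single vertex of $\gamma$. Their ends
on $\gamma$ are at most $6D$ apart. Connecting these ends along $\gamma$ gives
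an edge path from $u'$ to $v'$ of length at most $8D$ which stays at distance at
least $D$ from $c$. Since $c$ lies on $A(u',v')$, Step~1 gives
$$D\leqslant\lceil\log_2(8D)\rceil+1,$$
and so $D\leqslant7$.

\emph{Step 3.} A point $p$ of $\gamma$ cuts it into two closed segments, one
containing $u$ and the other $v$. Each vertex of $A(u,v)$ is within $7$ of one
of them. Hence there are two equal or consecutive vertices of $A(u,v)$ within
$7$ of points $q_1$ and $q_2$ of the first and second segment respectively.
Then $d(q_1,q_2)\leqslant15$, so $p$ is within $7.5$ of $q_1$ or $q_2$, and
within $14.5$ of a vertex of $A(u,v)$. Together with Step~2, this bounds the
Hausdorff distance.

\emph{Step 4.} Consider a geodesic triangle whose corners are vertices. By
Step~3, Lemma~\ref{L:thin} and Step~2, each side lies within $14.5+1+7$ of the
union of the other two. If there are corners inside edges, trim each side to
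its extreme vertices; the discarded points are within $1$ of a corner. The
trimmed sides, together with edges containing the corners, form a polygon with
at most six sides. The same argument, with Step~1 for $k=3$ in place of
Lemma~\ref{L:thin}, gives the bound $14.5+3+7<25$.
\end{proof}

\begin{remark}
(a) A reader who accepts Bowditch's criterion \cite[Proposition 3.1]{Bowditch},
as used in \cite{CW}, can skip Steps 1--4. Lemmas~\ref{L:thin}
and~\ref{L:edge} supply its hypotheses, and the constants it returns are at
least as good as those of \cite{CW}.

(b) The fact that $[\underline u\wedge\underline v]$ lies on $A(u,v)$ is
\cite[Lemma 2.10]{CW}, and Lemma~\ref{L:edge} is \cite[Lemma 2.15]{CW}.
Truncation by a power of $\Delta$ is used to produce absorbable elements in
\cite[Lemma 2.17]{CW}. The new point is to apply it to \emph{all} the gcds of
Lemma~\ref{L:meets}, viewed from the opposite corner of the triangle.

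(c) For $G=\Z^n$, Lemma~\ref{L:meets} describes the integer points of a
tropical segment in the sense of \cite{DS}. For Garside groups viewed as
lattices with a $\Z$-action, see \cite{HH}.
\end{remark}

\section{The case of the braid groups}\label{S:braids}

Let now $G=B_n$, $n\geqslant3$, with its classical structure. We recall some
facts from \cite{EM}. The simple braids are the positive braids in which any
two strands cross at most once; they correspond bijectively to permutations.
For a positive braid $z$, let $S(z)$, respectively $F(z)$, be the set of indices
$i$ such that $\sigma_i$ is a prefix, respectively a suffix, of $z$. If $s$ is
simple with permutation $(\pi_1,\ldots,\pi_n)$, then
$$F(s)=\{i:\pi_i>\pi_{i+1}\},\qquad
S(s)=\{i: i+1\text{ precedes }i\text{ in the list }\pi\}.$$
A pair $(s,t)$ is left-weighted if and only if $S(t)\subseteq F(s)$, and
right-weighted if and only if $F(s)\subseteq S(t)$. The set $S(z)$ is that of
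the first factor of the left normal form of $z$, and $F(z)$ is that of the last
factor of its right normal form. The anti-automorphism $\rev$, which reads words
backwards, preserves simple braids and exchanges $S$ and $F$.

We also use the Nielsen--Thurston classification \cite{FM}: every braid is
periodic, reducible or pseudo-Anosov. A braid $x$ acts \emph{elliptically} if
its orbits are bounded, and \emph{loxodromically} if $d([1],[x^N])$ grows
linearly in $N$.

\subsection{Periodic and reducible braids}

Let $\delta$ be the Garside element of $B_{n-1}$. From $z\in B_{n-1}$ we obtain
two $n$-braids: $z'$, by adding a straight last strand, and $z''$, by doubling
the strand which starts in the first position. The first operation is a
homomorphism. The second satisfies $(yz)''=y''z''$ whenever the first strand of
$y$ ends in the first position. The next lemma extracts what we need from the
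proof of \cite[Lemma 3.3]{CW}; compare also \cite{AC}.

\begin{lemma}\label{L:strand}
If $z\in B_{n-1}$ has infimum $0$, then $z'$ and $z''$ are absorbable in $B_n$.
\end{lemma}

\begin{proof}
Let $N=\sup z$. The positive braids $\delta^N$ and $z^{-1}\delta^N$ both have
supremum $N$ in $B_{n-1}$. Adding a strand preserves left-weightedness, and
turns every simple braid, including $\delta$, into a simple braid other than
$\Delta$. So $(\delta^N)'$ and $(z^{-1}\delta^N)'$ both have infimum $0$ and
supremum $N$. Lemma~\ref{L:absorb} applies to their inverses
$(\delta^{-N})'\pre(\delta^{-N})'z'$.

Next we show that $\sigma_1^N$ absorbs $z''$. In $\sigma_1^Nz''$, slide one
crossing of the twin strands into each of the $N$ doubled simple factors of
$z$. The resulting factors are simple, so
$\sup(\sigma_1^Nz'')=N=\sup\sigma_1^N$. Moreover $\inf(\sigma_1^Nz'')=0$: if
$\Delta\pre\sigma_1^Nz''$, erasing one of the twins would give $\delta\pre z$.
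\end{proof}

\begin{proposition}\label{P:elliptic}
Periodic braids act elliptically on $\CAL(B_n)$. If $n\geqslant4$, so do
reducible braids.
\end{proposition}

\begin{proof}
Having bounded orbits is unaffected by passing to a conjugate or a nonzero
power. A periodic braid has a nonzero power in $\langle\Delta^2\rangle$, and
this subgroup acts trivially.

Let $n\geqslant4$. Write a positive $z\in B_{n-1}$ as $\sigma_2^jy$, with $y$
positive and $j$ maximal. Both factors have infimum $0$, and $\sigma_2^j$ does
not move the first strand. By Lemma~\ref{L:strand}, $z'$ and $z''$ are products
of two absorbable braids. Every pure $g\in B_{n-1}$ equals $\delta^{-2i}z$ with
$i\geqslant0$ and $z$ positive and pure, so $g'$ and $g''$ are products of four
absorbable braids.

After passing to a conjugate of a power, a reducible braid $\beta$ is pure and
preserves the round curve surrounding the punctures $1,\ldots,l$, for some
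$2\leqslant l\leqslant n-1$. Such a braid is the product of a pure braid on the
first $l$ strands and a pure braid in which these strands run parallel. Thus
$\beta=f'g''$ with $f,g\in B_{n-1}$ pure. The same holds for every power of
$\beta$, so $d([1],[\beta^N])\leqslant8$ for all $N$.
\end{proof}

\subsection{A loxodromic braid}

\begin{theorem}\label{T:lox}
For $n\geqslant3$ there is a pseudo-Anosov braid $x\in B_n$ such that
$d([1],[x^N])\geqslant N$ for all $N\geqslant0$.
\end{theorem}

Call the braids $\Delta\sigma_j^{-1}=\sigma_{n-j}^{-1}\Delta$ \emph{coatoms}.
As in \cite{CW}, we take a braid $x$ whose normal form begins and ends with the
same generator and contains a coatom, and we count the powers of $x$ dividing a
vertex. Such braids of length bounded independently of $n$ were obtained in
\cite{CW2} from the chains of simple elements of Gebhardt and Tawn \cite{GT};
ours is an explicit example of the same kind. The saving is in
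Proposition~\ref{P:lipschitz}, which replaces
\cite[Lemma 3.8 and Propositions 3.10--3.13]{CW}.

Let $k=\lfloor n/2\rfloor$. Let $p$ and $q$ be the simple braids with
permutations
$$(2,4,\ldots,2k,\ 1,3,5,\ldots)\qquad\text{and}\qquad
(2k,\ldots,4,2,\ \ldots,5,3,1).$$
Both $S(p)$ and $S(q)$ are the set of odd indices. We have $F(p)=\{k\}$, while
$F(q)$ consists of all indices except $k$, as does $S(\sigma_k^{-1}\Delta)$.
Put
$$y=x_1x_2x_3x_4=\sigma_k\cdot\rev(p)\cdot q\cdot\sigma_k^{-1}\Delta,
\qquad x=y\,\rev(y)=x_1\cdots x_8,$$
where $x_{9-i}=\rev(x_i)$. No $x_i$ is $1$ or $\Delta$, and
$F(x_i)=S(x_{i+1})$ for all $i$ modulo~$8$. So $y$ and all positive powers of
$x$ are in left and right normal form as written. In particular $\inf x^N=0$
for $N\geqslant0$, and $F(x)=\{k\}$.

\begin{lemma}\label{L:far}
We have $d([1],[y])\geqslant2$.
\end{lemma}

\begin{proof}
We first show that a positive absorbable braid cannot have a coatom $c$ as a
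suffix (compare \cite[Example 2.6]{CW}). Suppose that $a$ absorbs $zc$, with $z$
positive, and put $g=az$. As $a\pre g\pre gc$, the braids $g$ and $gc$ have the
same infimum and the same supremum $r$. Now
$$gc\ \pre\ g\Delta\wedge\Delta^r\ \pre\ g\Delta .$$
The two ends differ by one generator, and the second inequality is strict
because $\sup(g\Delta)=r+1$. So the first is an equality, and \eqref{E:inf}
gives $\inf g=\min(\inf g+1,r)$. Thus $\inf g=r$, which forces
$g=\Delta^r=gc$. This is absurd, since $c\neq1$.

The coset $[y]$ contains no simple braid, as $\sup y-\inf y=4$. Its only
elements with infimum or supremum $0$ are $y$ and $y\Delta^{-4}$. The first ends
with the coatom $x_4$. The inverse of the second is the product of the positive
braid $\tau^{-1}(\Delta^3(x_2x_3x_4)^{-1})$ and the coatom
$\Delta\sigma_k^{-1}$. So neither is absorbable.
\end{proof}

For a vertex $v$, let $\lambda(v)=\max\{i\geqslant0: x^i\pre\underline v\}$.

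\begin{proposition}\label{P:lipschitz}
If $u$ and $v$ are adjacent, then $|\lambda(u)-\lambda(v)|\leqslant1$.
\end{proposition}

\begin{proof}
Suppose that $\lambda(v)\geqslant\lambda(u)+2$. A positive suffix of a braid of
infimum $0$ has infimum $0$, so after translating by $x^{-\lambda(u)}$ we may
assume that $x\not\pre\underline u$ and $x^2\pre\underline v$. Put
$m=\underline u\wedge x$ and write
$$\underline u=ma,\qquad x=mt,\qquad \underline v=xyz=m\,tyz,$$
where $a,t,z$ are positive, $a\wedge t=1$ and $t\neq1$.

The left normal form of $tyz$ is the concatenation of those of $t$, $y$ and
$z$. Indeed, the last factor $s$ of $t$ is a nontrivial suffix of $x$, so
$F(s)=\{k\}=S(x_1)$. And the generator $x_4^{-1}\Delta$ is not a prefix of $z$,
because $\inf\underline v=0$.

It follows that $S(tyz)=S(t)$, so $a\wedge tyz=1$ and
$\underline u\wedge\underline v=m$. By Lemma~\ref{L:meets}, $A(u,v)$ passes
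through $[m]$. From there on it follows the normal form of $tyz$, so it visits
$[x]$ and $[xy]$. By Lemma~\ref{L:far} these vertices are at distance at least
$2$, contradicting Lemma~\ref{L:edge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lox}]
Since $\lambda([x^N])=N$, Proposition~\ref{P:lipschitz} gives
$d([1],[x^N])\geqslant N$. If $n\geqslant4$, then $x$ is neither periodic nor
reducible by Proposition~\ref{P:elliptic}, so it is pseudo-Anosov. If $n=3$,
then $x=\sigma_1^3\sigma_2^2\sigma_1^2\sigma_2^2\sigma_1^3$, which has trace
$18$ in the representation
$$\sigma_1\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\sigma_2\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix}.$$
A periodic or reducible $3$-braid has a nonzero power conjugate to some
$\Delta^{2i}\sigma_1^j$, so its eigenvalues have modulus $1$. Hence $x$ is
pseudo-Anosov in this case too.
\end{proof}

Proposition~\ref{P:elliptic} and Theorem~\ref{T:lox} together prove part (B).

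\begin{remark}\label{R:small}
The graph $\CAL(B_2)$ is a point. In $B_3$ the only nontrivial absorbable
braids are $\sigma_1^{\pm1}$ and $\sigma_2^{\pm1}$ \cite[Example 3.1]{CW}, so
the reducible braid $\sigma_1$ has unbounded orbits. Neither restriction on $n$
in (B) can therefore be removed.
\end{remark}

\end{document}
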